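\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Finite Speed of Pattern Invasion for the Space-Fractional Swift-Hohenberg Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
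Fractional diffusion makes Fisher-KPP fronts accelerate exponentially, because the instability amplifies the algebraic tail of the heat kernel. For pattern-forming instabilities it has been conjectured that the critical modes overcome superdiffusion and make the dynamics local again. So far this has been confirmed on the time scale of the amplitude equation. Here we decide the question for the speed of invasion, on the whole time axis. We prove that bounded solutions of the space-fractional Swift-Hohenberg equation, and of fractional reaction-diffusion systems with a Turing instability, spread at most linearly in time. This holds in every dimension, for every order $s\in(0,2)$, and also far from onset, as long as the homogeneous mode is stable. In one dimension and at distance $\eps^2$ from a supercritical onset, the speed is bounded by the Ginzburg-Landau value $(2s+o(1))\eps$. Finiteness of the speed turns out to depend on the regularity of the non-linearity: it holds in the Gevrey class $1+s$, and in every larger Gevrey class there are non-linearities for which the invasion accelerates. The main tool is a family of semi-norms, built from finite differences of all orders, which admit algebraic tails and force the unstable modes to decay exponentially.
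\end{abstract}

\section{Introduction}\label{sec:intro}

Superdiffusion is described macroscopically by the fractional Laplacian $(-\Delta)^{s/2}$ with $s\in(0,2)$ \cite{MK}. One of its best known effects concerns the invasion of an unstable state. Fronts of the classical Fisher-KPP equation have a finite speed \cite{AW}, whereas with fractional diffusion their position grows exponentially in time \cite{dCN,CR}. Acceleration also occurs for other heavy-tailed kernels \cite{Ga} and for cooperative systems \cite{CY}. In these order-preserving problems a finite speed is recovered only if the invaded state is stable or degenerate, see \cite{En,AC,ZZ}.

Superdiffusion is also studied in combination with Turing instabilities \cite{GMV,RGSS}, where no comparison principle is available. The basic model is the fractional Swift-Hohenberg equation
\begin{equation}\label{eq:SH}
\partial_t u=-(1-(-\Delta)^{s/2})^2u+pu+f(u),\qquad u(x,0)=u_0(x),\qquad x\in\R^d,
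\end{equation}
with $f(0)=f'(0)=0$. For $p\in(0,1)$ the state $u=0$ is unstable to wave numbers $|\xi|\approx1$ and stable to homogeneous perturbations. Kuehn and Throm \cite{KT} considered the case
\begin{equation}\label{eq:onset}
d=1,\qquad p=\eps^2,\qquad f(u)=-a_1u^2-a_2u^3 .
\end{equation}
For $s\in[1,2)$ they proved that $\eps A(\eps x,\eps^2t)\ee^{\im x}+\mathrm{c.c.}$ approximates solutions of \eqref{eq:SH} for times of order $\eps^{-2}$, provided that $A(X,T)$ is a sufficiently regular solution of the Ginzburg-Landau equation
\begin{equation}\label{eq:GL}
\partial_TA=s^2\partial_X^2A+A-a_*|A|^2A,\qquad a_*=3a_2-\Bigl(4+\frac{2}{(2^s-1)^2}\Bigr)a_1^2 ;
\end{equation}
see also \cite[Remark 6.3]{LS}. Equation \eqref{eq:GL} is local, and \cite{KT} takes this as support for the conjecture that the critical modes re-localize a superdiffusive equation.

The speed of invasion is the natural test of this conjecture, since it is where local and superdiffusive equations differ most. Equation \eqref{eq:GL} predicts the speed $2s\eps$, while the analogy with Fisher-KPP predicts acceleration. An approximation theorem with an algebraic error cannot decide between the two. The solutions of \eqref{eq:SH} have algebraic tails, and if the non-linearity transfers an amount $|x|^{-N}$ of the tail to the unstable modes, this amount is of order one after a time of order $\log|x|$. Indeed, for the Fisher-KPP equation with $s$ close to $2$, a long phase of linear spreading is followed by acceleration \cite{CoR}. For the classical Swift-Hohenberg equation, Collet and Eckmann \cite{CE} bounded the speed by means of exponentially weighted energies; see \cite{AHS} for a survey of the local theory. For $s<2$ these energies are in general infinite at positive times. We are not aware of an earlier proof of finite speed for a Turing instability with fractional diffusion.

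We show that the speed is finite (Theorem~\ref{thm:finite}) and that near onset it obeys the Ginzburg-Landau bound for all time (Theorem~\ref{thm:GL}). We also show that re-localization is not a property of the linear part alone. It requires $f$ to be of Gevrey class $1+s$, and this index cannot be increased (Theorem~\ref{thm:acc}).\medskip

The rest of Section~\ref{sec:intro} fixes the notation and states the results, including an abstract version of Theorem~\ref{thm:finite}. Section~\ref{sec:strategy} explains the strategy, introduces the function spaces and contains the linear estimates. In Section~\ref{sec:nonlin} we estimate the non-linearity and prove the abstract result. Section~\ref{sec:operator} treats the fractional Swift-Hohenberg operator. Theorems~\ref{thm:GL} and~\ref{thm:acc} are proved in Sections~\ref{sec:GL} and~\ref{sec:acc}.

\subsection{Fractional Laplacian and Gevrey classes}

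The \emph{symbol} of a kernel $K\in L^1(\R^d)$ is $\int K(x)\ee^{-\im x\cdot\xi}\dd x$, and $(-\Delta)^{s/2}$ is the Fourier multiplier $|\xi|^s$. The linear part of \eqref{eq:SH} generates the convolution semi-group whose kernel $G_t$ has the symbol $\ee^{t\lambda(\xi)}$, where
\[
\lambda(\xi)=p-(1-|\xi|^s)^2 .
\]
Initial data are bounded Borel functions. Solutions are bounded on bounded time intervals and satisfy
\begin{equation}\label{eq:mild}
u(t)=G_t*u_0+\int_0^tG_{t-r}*f(u(r))\dd r .
\end{equation}
A smooth function $f$ is of \emph{Gevrey class} $\gamma\ge1$ on a set if $|\partial^\alpha f|\le B^{|\alpha|+1}|\alpha|!^{\gamma}$ there, for some $B$ and all $\alpha$. Class $1$ consists of the analytic functions, and each class $\gamma>1$ contains cut-off functions. We write $x=(x_1,x')$, $\jb t=1+t$ and $(a)_n=a(a+1)\cdots(a+n-1)$. The constant $C$ may change from line to line.

\subsection{Main results}

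\begin{theorem}\label{thm:finite}
Let $d\ge1$, $s\in(0,2)$ and $p\in(0,1)$. Let $f$ be locally Lipschitz and of Gevrey class $1+s$ near $0$, with $f(0)=f'(0)=0$. For every $M>0$ there are $c,C>0$ with the following property. If $u$ solves \eqref{eq:SH} with $|u|\le M$ for all $t\ge0$, and $u_0=0$ on $\{x\cdot e\ge0\}$ for a unit vector $e$, then
\begin{equation}\label{eq:finite}
|u(x,t)|\le C(1+x\cdot e-ct)^{-s}\qquad\text{whenever }x\cdot e\ge ct .
\end{equation}
The same is true for the reaction-diffusion system
\begin{equation}\label{eq:RD}
\partial_tu_j=-d_j(-\Delta)^{s_j/2}u_j+(Ju)_j+f_j(u),\qquad j=1,\dots,N,
\end{equation}
if $d_j>0$, $s_j\in[s,2]$ and all eigenvalues of the matrix $J$ have negative real part.
\end{theorem}

In particular, a bounded solution with compactly supported data tends to zero uniformly on $\{|x|\ge 2ct\}$. The condition on $J$ is part of the definition of a Turing instability, and no condition is imposed on the modes $\xi\neq0$. Near onset we obtain the Ginzburg-Landau speed, and boundedness becomes a conclusion.

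\begin{theorem}\label{thm:GL}
Let $s\in(0,2)$ and assume \eqref{eq:onset} with $a_*>0$. For every $M>0$ and $c>2s$ there are $\eps_0,C>0$ such that the following holds for $\eps\in(0,\eps_0)$. If $\|u_0\|_\infty\le M\eps$, then the solution of \eqref{eq:SH} is global and $|u|\le C\eps$. If in addition $u_0=0$ on $[0,\infty)$, then
\begin{equation}\label{eq:GLspeed}
|u(x,t)|\le C\eps\bigl(1+\eps(x-c\eps t)\bigr)^{-s}\qquad\text{for all }t\ge0\text{ and }x\ge c\eps t .
\end{equation}
For $c<2s$ this statement is false.
\end{theorem}

The third result shows that the regularity required in Theorem~\ref{thm:finite} is optimal.

\begin{theorem}\label{thm:acc}
Let $d=1$, $s\in(0,2)$, $p\in(0,1)$, $\gamma>1+s$ and $1<\kappa<\gamma/(1+s)$. Let $f$ be of Gevrey class $\gamma$ on bounded sets, with $f(0)=f'(0)=0$ and $f(u)+2u$ bounded. There is $\delta_*>0$ such that for every $\rho\in(0,1)$ one can change $f$ on $(-\rho,\rho)$, keeping all these properties, so that the solution of \eqref{eq:SH} with $u_0=\frac\rho4\one_{(-\infty,0)}$ is bounded and satisfies
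\[
\limsup_{t\to\infty}\ \sup_{x\ge t^\kappa}|u(x,t)|\ge\delta_* .
\]
\end{theorem}

The assumption on $f(u)+2u$ only serves to keep solutions bounded. For instance, $f$ may be equal to $-a_1u^2-a_2u^3$ on $[-1,1]$.

\begin{remark}
Like the result of \cite{CE}, Theorems~\ref{thm:finite} and~\ref{thm:GL} are upper bounds. The constant $2s$ is optimal for estimates that are uniform in $\eps$, but we do not prove a lower bound on the speed of an individual solution at fixed $\eps$. Theorem~\ref{thm:acc} uses step data, and we do not know the critical Gevrey index for compactly supported data.
\end{remark}

\subsection{Abstract propagation result}

Let $(G_t)_{t>0}$ be a convolution semi-group of real $N\times N$ matrix kernels on $\R^d$. We use the maximum norm on $\R^N$ and the induced matrix norm. Let $m_t$ be the symbol of $G_t$. We assume that there are $s\in(0,2)$ and $\phi\in(0,1/4)$ such that the following holds for every $T>0$.
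\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\sup_{t\le T}\|G_t\|_{L^1}<\infty$.
\item\label{A2} The symbol $m_t$ extends holomorphically to $\Sigma=\{\zeta\in\C^d:|\Im\zeta|<2\phi|\Re\zeta|\}$, and $|m_t(\zeta)-m_t(0)|\le C_T|\zeta|^s$ for $\zeta\in\Sigma$ and $t\le T$.
\item\label{A3} $m_t(0)\to0$ as $t\to\infty$.
\end{enumerate}

\begin{theorem}\label{thm:abstract}
Assume \ref{A1}--\ref{A3}, and let $f\colon\R^N\to\R^N$ be as in Theorem~\ref{thm:finite}. Then the conclusion of Theorem~\ref{thm:finite} holds for \eqref{eq:mild}. The function $f$ may also depend continuously on $t$, if the assumptions hold uniformly in $t$.
\end{theorem}

The fractional Fisher-KPP equation shows that \ref{A3} cannot be dropped \cite{CR}. The assumptions are invariant under orthogonal changes of variables, so from now on $e=e_1$.

\section{Strategy and preparation}\label{sec:strategy}

Ahead of the front we expect a sum of two terms: a tail like $x_1^{-s}$ and a wave like $\ee^{-\eta x_1}\cos x_1$. The tail is much larger, but only the wave is amplified. A useful norm must therefore accept the first term and still detect the second. Differences of high order achieve this. For the tail, the $n$-th difference has size $(s)_nx_1^{-n-s}$, up to a factor $C^n$. For the wave it has the same size as the wave itself. If we impose a bound of the first kind for all $n$, then the choice $n\approx\eta x_1$ forces the wave to be exponentially small.

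We show that such a bound reproduces itself on a half-space moving at constant speed. As in the Cauchy-Kovalevskaya theorem, products are estimated by majorants, and differences are gained by shrinking the domain. The coexistence of algebraic decay and analyticity is known for stationary solutions of non-local equations, see Cappiello and Nicola \cite{CN}. Using differences instead of derivatives has the advantage that the wave, and the solution behind the front, need no regularity at all.

\subsection{The function spaces}

Let $\ell\in(0,\pi]$ and $\eta\in(0,1]$. We put $E_ju=u(\cdot+\ell e_j)$, $D_j=\frac12(1-E_j)$, $D^\alpha=D_1^{\alpha_1}\cdots D_d^{\alpha_d}$ and
\begin{equation}\label{eq:W}
W_n(Y)=(s)_nY^{-n-s}=\frac1{\Gamma(s)}\int_0^\infty r^{n+s-1}\ee^{-rY}\dd r,\qquad Y\ge1 .
\end{equation}
For $y\in\R$ we define
\[
|u|_y=\sup_{x_1\ge y}|u(x)|,\qquad [u]_y=\sup_\alpha\sup_{x_1\ge y}\frac{|D^\alpha u(x)|}{W_{|\alpha|}(Y)},\qquad\text{where }Y=1+\eta(x_1-y).
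\]
Both semi-norms depend only on the values of $u$ on $\{x_1\ge y\}$ and are lower semi-continuous under pointwise convergence. We have $|D^\alpha u|_y\le|u|_y\le[u]_y$. From $(s)_n\ge s(n-1)!$ we obtain
\begin{equation}\label{eq:trivial}
W_n(Y)\ge s\,2^nn^{-1-s}\ge C^{-1}\qquad\text{for }n\ge6Y .
\end{equation}
Thus differences of order $n\ge6Y$ are controlled by the supremum norm. The constants in this subsection and the next do not depend on $\ell$, $\eta$ or $y$.

\begin{lemma}\label{lem:basic}
The semi-norm $[u]_y$ is non-increasing in $y$, and $[E_ju]_y\le[u]_y$. Moreover:
\begin{enumerate}[label=\roman*)]
\item If $K\in L^1$ vanishes on $\{x_1>b\}$, where $b\in\R$, then $[K*u]_{y+b}\le\|K\|_{L^1}[u]_y$.
\item If $|\alpha|=k\ge1$ and $\theta>0$, then $[D^\alpha u]_{y+\theta/\eta}\le(k/(\ee\theta))^k[u]_y$.
\item $[u]_{y-1}\le C([u]_y+\|u\|_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
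The first assertions and i) hold because $W_n$ is decreasing. Inserting $r^k\ee^{-r\theta}\le(k/(\ee\theta))^k$ into \eqref{eq:W} gives $W_{n+k}(Y+\theta)\le(k/(\ee\theta))^kW_n(Y)$, which is ii). For iii) let $Y'=1+\eta(x_1-y+1)$. If $x_1\ge y$ and $n\le6Y'$, then $W_n(Y)\le\ee^{(n+s)/Y}W_n(Y')\le\ee^{14}W_n(Y')$. In the remaining cases $Y'\le2$ or $n\ge6Y'$, so that $W_n(Y')\ge C^{-1}$.
\end{proof}

\subsection{Convolution estimates}

Lemma~\ref{lem:basic} i) does not cover the tail of a kernel, which carries information from behind the front to points far ahead. We shall write this tail as a superposition of exponentially decaying pieces. Fix $\beta\in(0,1)$. A kernel $K$ on $\{x_1>0\}$ is \emph{of type} $\sigma>0$ if
\[
\int_{\R^{d-1}}|D^\alpha K(x_1,x')|\dd x'\le\sigma\Bigl(\frac{\beta\sigma}\eta\Bigr)^{|\alpha|}\ee^{-\sigma x_1}\qquad\text{for all }\alpha\text{ and }x_1>0 .
\]
For $d=1$ the integration is omitted. We write $K\star u(x)=\int_{z_1>0}K(z)u(x-z)\dd z$.

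\begin{lemma}\label{lem:type}
Let $[u]_0+\|u\|_\infty\le1$, let $K$ be of type $\sigma$ and put $\rho=\sqrt\beta\,\sigma/\eta$. For $|\alpha|=n$, $x_1\ge0$ and $Y=1+\eta x_1$ we have
\[
|D^\alpha(K\star u)(x)|\le C_\beta V_n(Y),\qquad V_n(Y):=W_n(Y)+\one_{\{\sigma<\eta\}}\,\rho^n\ee^{-\rho Y}.
\]
\end{lemma}

\begin{proof}
Fix $u$ and $\sigma$. Let $Q_n$ be the supremum of $|D^\alpha(K\star u)(x)|/V_n(Y)$ over $|\alpha|=n$, $x_1\ge0$ and \emph{all} kernels $K$ of type $\sigma$. We call $x$ a \emph{near point} if $x_1=0$ or $\rho Y\le n+s$, and we let $Q_n'$ be the same supremum restricted to near points.

We first bound $Q_n'$. Since $|D^\alpha(K\star u)|\le1$, the quotient is at most $1/(s)_n\le C$ at $x_1=0$. Let $n=0$ and $\rho Y\le s$. If $\sigma<\eta$, then $V_0\ge\ee^{-s}$. Otherwise $Y\le s/\sqrt\beta$. Hence $Q_0'\le C$. For $n\ge1$ we write $D^\alpha=D^{\alpha'}D_j$ and use
\[
D_j(K\star u)(x)=(D_jK)\star u(x)-\frac{\delta_{j1}}2\int_{0<z_1<\ell}K(z)u(x+\ell e_1-z)\dd z .
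\]
The kernel $D_jK/(\sqrt\beta\rho)$ is of type $\sigma$. In the last integral the first coordinate of the argument of $u$ is at least $x_1$, and the kernel has mass at most $\ell\sigma\le C\rho$. Therefore
\[
|D^\alpha(K\star u)(x)|\le(\sqrt\beta\,Q_{n-1}+C)\,\rho V_{n-1}(Y).
\]
For $\rho Y\le n+s$ we have $\rho V_{n-1}\le\frac{n+s}{n-1+s}V_n$, and thus
\begin{equation}\label{eq:rec}
Q_n'\le\sqrt\beta\,\frac{n+s}{n-1+s}\,Q_{n-1}+C .
\end{equation}

If $x$ is not a near point, let $h>0$ be minimal such that $\bar x=x-he_1$ is one. Between $\bar x$ and $x$ the function $\ee^{\rho Y}V_n(Y)$ is non-decreasing. Hence $V_n(Y-\eta z_1)\le\ee^{\sqrt\beta\sigma z_1}V_n(Y)$ for $0\le z_1\le h$. We split
\[
D^\alpha(K\star u)(x)=\int_{0<z_1<h}K(z)D^\alpha u(x-z)\dd z+D^\alpha\bigl(K(\cdot+he_1)\star u\bigr)(\bar x).
\]
The first term is bounded by $V_n(Y)/(1-\sqrt\beta)$. The kernel $\ee^{\sigma h}K(\cdot+he_1)$ is of type $\sigma$, so the second term is bounded by $\ee^{-\sigma h}Q_n'V_n(Y-\eta h)\le Q_n'V_n(Y)$. This shows $Q_n\le Q_n'+C$. The factor in \eqref{eq:rec} tends to $\sqrt\beta<1$, so $(Q_n)$ is bounded by a constant depending only on $s$ and $\beta$.
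\end{proof}

We call $K\in L^1$ \emph{admissible} if $K=\int K_\iota\dd\nu(\iota)$ on $\{x_1>0\}$, where $\nu$ is a positive measure, $K_\iota$ is of type $\sigma(\iota)$, and the image of $\nu$ under $\sigma$ is bounded by $B\sigma^{s-1}\dd\sigma$ on $(0,\eta)$ for some $B$. Given such a representation, we put
\[
\omega_K(L)=\int\ee^{-L\sigma(\iota)}\dd\nu(\iota)+B\eta^s .
\]

\begin{proposition}\label{prop:conv}
For admissible $K$ and $L>0$ we have
\begin{align}
[(K\one_{\{x_1>L\}})*u]_{y+L}&\le C\omega_K(L)\bigl([u]_y+\|u\|_\infty\bigr),\label{eq:far}\\
[K*u]_y&\le C\bigl(\|K\|_{L^1}+\omega_K(1)\bigr)\bigl([u]_y+|u|_{y-L}\bigr)+C\omega_K(L)\|u\|_\infty .\label{eq:conv}
\end{align}
\end{proposition}

\begin{proof}
The function on the left of \eqref{eq:far} is $(K(\cdot+Le_1)\star u)(\cdot-Le_1)$, and $\ee^{L\sigma(\iota)}K_\iota(\cdot+Le_1)$ is of type $\sigma(\iota)$. We integrate the bound of Lemma~\ref{lem:type} with respect to $\nu$. By \eqref{eq:W}, the additional term in $V_n$ contributes at most
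\[
B\int_0^\eta\rho^n\ee^{-\rho Y}\sigma^{s-1}\dd\sigma\le CB\eta^sW_n(Y).
\]
This proves \eqref{eq:far}. Taking $L=1$ and using Lemma~\ref{lem:basic} i) and iii), we get
\[
[K*u]_y\le C(\|K\|_{L^1}+\omega_K(1))([u]_y+\|u\|_\infty).
\]
We apply this to $u\one_{\{x_1\ge y-L\}}$. The remainder $\tilde u=u\one_{\{x_1<y-L\}}$ satisfies $[\tilde u]_{y-L}=0$, and $K*\tilde u=(K\one_{\{x_1>L\}})*\tilde u$ on $\{x_1\ge y\}$. Hence \eqref{eq:far} gives the last term of \eqref{eq:conv}.
\end{proof}

\subsection{Semi-group estimates}

In this subsection we assume \ref{A1}--\ref{A3} and take $\beta=1/2$.

\begin{lemma}\label{lem:adm}
For small $\eta$ and $t\le T$ the kernel $G_t$ is admissible, with
\[
\omega_{G_t}(L)\le C_T(L^{-s}+\eta^s)\qquad\text{and}\qquad\int_{x_1>L}|G_t|\dd x\le C_TL^{-s}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\xi+\im\phi|\xi|e_1$. For $x_1>0$ we have
\[
G_t(x)=\frac1{(2\pi)^d}\int\ee^{\im x\cdot\xi-\phi|\xi|x_1}\bigl(m_t(\zeta)-m_t(0)\bigr)\Bigl(1+\im\phi\frac{\xi_1}{|\xi|}\Bigr)\dd\xi .
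\]
To see this, apply Fourier inversion and Cauchy's theorem in $\xi_1$ to $(m_t-m_t(0))\ee^{-h\,\xi\cdot\xi}$, and let $h\downarrow0$. The constant $m_t(0)$ corresponds to a point mass at the origin and does not contribute.

Choose $\psi\in C_c^\infty((1,2))$ with $\int\psi(r)\dd r/r=1$, and let $G^r$ be the integral above with the additional factor $\psi(|\xi|/r)$. Then $G_t=\int_0^\infty G^r\dd r/r$ on $\{x_1>0\}$. Cauchy's estimates in $\Sigma$ and up to $d$ integrations by parts in $\xi'$ give
\[
|\partial^\alpha G^r(x)|\le C_T\,r^{d+s}(Cr)^{|\alpha|}\ee^{-\phi rx_1/2}(1+r|x'|)^{-d}.
\]
Now $D^\alpha G^r$ is $(-\ell/2)^{|\alpha|}$ times an average of forward translates of $\partial^\alpha G^r$. Hence, for small $\eta$, the kernel $G^r/(C_Tr^s)$ is of type $\sigma=\phi r/2$. We may therefore take $\dd\nu=C_T\sigma^{s-1}\dd\sigma$, and both estimates follow.
\end{proof}

Although the semi-group may grow exponentially, it contracts $[\cdot]_y$ if $y$ is advanced far enough. This is the only place where \ref{A3} is used.

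\begin{proposition}\label{prop:contr}
There are $\tau,\ell,C>0$ and $\theta\ge1$ such that, for all small $\eta$ and $L=\theta/\eta$,
\[
[G_\tau*u]_{y+2L}\le\tfrac12[u]_y+C\eta^s\|u\|_\infty .
\]
\end{proposition}

\begin{proof}
Choose $\tau$ with $|m_\tau(0)|\le1/8$. Then choose $\ell\le1$ and a compactly supported $\tilde G$, constant on the cubes of the lattice $\ell\mathbb Z^d$, with $\|G_\tau-\tilde G\|_{L^1}\le1/16$. The indicator functions of two lattice cubes differ by a finite sum of differences of such functions. Hence
\[
\tilde G=\ell^{-d}\Bigl(\int\tilde G\Bigr)\one_{[0,\ell)^d}+\sum_jD_jH_j
\]
with bounded and compactly supported $H_j$. The kernel $H=G_\tau-\sum_jD_jH_j$ satisfies $\|H\|_{L^1}\le1/4$. For small $\eta$ we have $H_j=0$ and $H=G_\tau$ on $\{x_1>L\}$, so that
\[
G_\tau*u=(H\one_{\{x_1\le L\}})*u+\sum_jH_j*D_ju+(G_\tau\one_{\{x_1>L\}})*u .
\]
By Lemma~\ref{lem:basic} and \eqref{eq:far}, the semi-norms $[\cdot]_{y+2L}$ of the three terms are bounded by $\frac14[u]_y$, by $C\theta^{-1}[u]_y$ and by $C\eta^s([u]_y+\|u\|_\infty)$. We take $\theta$ large and then $\eta$ small.
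\end{proof}

\section{Estimating the non-linearities}\label{sec:nonlin}

\subsection{Products and compositions}

The critical Gevrey index arises in the next lemma. The Taylor coefficients of $f$ grow like $j!^s$, and the decay $|u|^j\lesssim Y^{-js}$ compensates this up to $j\approx Y$. At that order the Taylor remainder is exponentially small in $Y$.

\begin{lemma}\label{lem:comp}
We have $[uv]_y\le C[u]_y[v]_y$. If $f$ is as in Theorem~\ref{thm:abstract}, there are $\delta_0,C>0$, independent of $\ell$, $\eta$ and $y$, such that
\[
[f(u)]_y\le C[u]_y^2\qquad\text{whenever }[u]_y\le\delta_0 .
\]
\end{lemma}

\begin{proof}
Fix $x$ with $x_1\ge y$ and $\alpha$ with $|\alpha|=n$. By \eqref{eq:trivial} we may assume $n\le6Y$. We iterate the rule $D_j(uv)=(D_ju)v+(E_ju)D_jv$ and use the identity $\sum_k\binom nk(a)_k(b)_{n-k}=(a+b)_n$. For a product of $j$ scalar functions this gives
\[
|D^\alpha(u_1\cdots u_j)(x)|\le(js)_nY^{-n-js}\prod_i[u_i]_y .
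\]
Let $j\le Y+3$. Then $n+js\le14Y$. Since $(\log\Gamma)'(r)\le\log r$, Stirling's formula yields
\begin{equation}\label{eq:ratio}
\frac{(js)_nY^{-n-js}}{W_n(Y)}=\frac{\Gamma(s)}{\Gamma(js)}\,\frac{\Gamma(n+js)}{\Gamma(n+s)}\,Y^{-(j-1)s}\le\frac{\Gamma(s)}{\Gamma(js)}14^{js}\le\frac{C^j}{j!^s}.
\end{equation}
The case $j=2$ is the product estimate.

Now let $\delta=[u]_y$ and $k=\lceil Y\rceil+2$. Write $f=\sum_{j=2}^{k-1}f^{[j]}+R_k$, where $f^{[j]}$ is the homogeneous Taylor polynomial of degree $j$. For some $B$, the moduli of the coefficients of $f^{[j]}$ sum to at most $B^jj!^s$, and $|R_k(u)|\le B^kk!^s|u|^k$ for small $u$. By \eqref{eq:ratio},
\[
\sum_{j=2}^{k-1}|D^\alpha f^{[j]}(u)(x)|\le\sum_{j\ge2}(C\delta)^jW_n(Y)\le C\delta^2W_n(Y).
\]
At all points which enter $D^\alpha R_k(u)(x)$ we have $|u|\le\delta Y^{-s}$. Since $Y+2\le k\le4Y$, we get for small $\delta$
\[
|D^\alpha R_k(u)(x)|\le\bigl(B\delta(k/Y)^s\bigr)^k\le(16B\delta)^k\le C\delta^2\ee^{-2Y}.
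\]
Restricting the integral in \eqref{eq:W} to $[1,2]$ shows that $\ee^{-2Y}\le CW_n(Y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

Take $\tau$, $\ell$ and $\theta$ from Proposition~\ref{prop:contr}. Let $\delta$ be small, and put $\eta=\delta^{2/s}$ and $L=\theta/\eta$. Constants may depend on $M$, but not on $\delta$. We claim that $[u(0)]_y\le\delta$ implies
\begin{equation}\label{eq:step}
\sup_{t\le\tau}\,[u(t)]_{y+2L}\le C\delta\qquad\text{and}\qquad[u(\tau)]_{y+2L}\le\delta .
\end{equation}

We begin with a rough bound. The weight $w(x)=\delta+M(1+(x_1-y)_+)^{-s/2}$ satisfies $|u(0)|\le w$ and $w(x-z)\le(1+(z_1)_+)^{s/2}w(x)$. By \ref{A1} and Lemma~\ref{lem:adm} we have $|G_t|*w\le Cw$ for $t\le\tau$. Since $|f(u)|\le C|u|$, Gronwall's inequality gives $|u(t)|\le Cw$. In particular
\begin{equation}\label{eq:rough}
|u(t)|_{y+L}\le C\delta\qquad\text{for }t\le\tau .
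\end{equation}

Let $y'=y+2L$. For $v$ defined on $\{x_1\ge y'\}\times[0,\tau]$ we put
\[
\mathcal Tv(t)=G_t*u(0)+\int_0^tG_{t-r}*F(r)\dd r,\qquad F=f(u)\one_{\{x_1<y'\}}+f(v)\one_{\{x_1\ge y'\}} .
\]
By Lemma~\ref{lem:adm} we have $\omega_{G_t}(L)\le C\delta^2$. Hence \eqref{eq:conv} gives $[G_t*u(0)]_{y'}\le C_1\delta$. Suppose that $[v(t)]_{y'}\le2C_1\delta$ for all $t$. Then Lemma~\ref{lem:comp} and \eqref{eq:rough} give $[F]_{y'}+|F|_{y'-L}\le C\delta^2$, while $\|F\|_\infty\le C$. By \eqref{eq:conv}, the semi-norm $[\cdot]_{y'}$ of the integral term is at most $C\delta^2$. For small $\delta$, all iterates $\mathcal T^j0$ therefore obey the bound $2C_1\delta$.

The restriction of $u$ is a fixed point of $\mathcal T$, and the Lipschitz continuity of $f$ gives $|\mathcal T^j0-u|\le M(Ct)^j/j!$. Hence $[u(t)]_{y'}\le2C_1\delta$. Using the bound on the integral term once more, together with Proposition~\ref{prop:contr}, we find $[u(\tau)]_{y'}\le\frac12\delta+C\delta^2\le\delta$. This proves \eqref{eq:step}.

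Since $[u_0]_0=0$, induction gives $[u(t)]_{2jL}\le C\delta$ for $(j-1)\tau\le t\le j\tau$. The case $\alpha=0$ of this bound, together with $|u|\le M$, yields \eqref{eq:finite} with $c=2L/\tau$.\qed

\section{The fractional Swift-Hohenberg operator}\label{sec:operator}

\subsection{Proof of Theorem~\ref{thm:finite}}

We use the following standard criterion. Suppose that, for some $r>0$,
\begin{equation}\label{eq:crit}
|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|\le B\min\{(r|\xi|)^s,(r|\xi|)^{-1}\}\qquad\text{for }|\alpha|\le d+1,\ \xi\ne0.
\end{equation}
Then $m$ is the symbol of a kernel with $L^1$-norm at most $CB$. Indeed, integration by parts shows that a smooth dyadic piece of $m$ at $|\xi|\approx2^j$ contributes at most $CB\min\{(r2^j)^s,(r2^j)^{-1}\}$.

On $\Sigma$ the function $|\xi|^s$ extends to $(\zeta\cdot\zeta)^{s/2}=|\Re\zeta|^s(1+O(\phi))$. For small $\phi$ we thus have $\Re\lambda(\zeta)\le C-\frac12|\zeta|^{2s}$ on $\Sigma$, and $\lambda(\zeta)-\lambda(0)=O(|\zeta|^s)$ for $|\zeta|\le1$. This gives \ref{A2}. By Cauchy's estimates, the symbol $\ee^{t\lambda(\xi)}-\ee^{t\lambda(0)}\exp(-t^{1/s}|\xi|^2)$ satisfies \eqref{eq:crit} with $r=t^{1/(2s)}$ and $B=C_T$ for $t\le T$. This gives \ref{A1}. Finally, $\lambda(0)=p-1<0$ gives \ref{A3}.

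For \eqref{eq:RD}, the semi-group is a bounded perturbation of a semi-group of probability kernels, so \ref{A1} holds. The matrix $J-\operatorname{diag}(d_j(\zeta\cdot\zeta)^{s_j/2})$ has its numerical range in a fixed left half-plane for $\zeta\in\Sigma$. It differs from $J$ by $O(|\zeta|^s)$ for $|\zeta|\le1$. This gives \ref{A2}, and $m_t(0)=\ee^{tJ}\to0$. In both cases Theorem~\ref{thm:abstract} applies.\qed

\subsection{The kernel in one dimension}

From now on $d=1$, $\ell=\pi$, and $G_t$ is the Swift-Hohenberg kernel. We write $D=\frac12(1-E)$ and $S=\frac12(1+E)=1-D$. These operators serve as mode filters: $D$ keeps the odd harmonics $\ee^{\im kx}$ and $S$ keeps the even ones. Let
\[
P_T(X)=\ee^T(4\pi s^2T)^{-1/2}\ee^{-X^2/(4s^2T)}
\]
be the kernel of the linear part of \eqref{eq:GL}.

\begin{lemma}\label{lem:L1}
We have $\|S^jG_t\|_{L^1}\le C\ee^{pt}\jb t^{-j/2}$ for $0\le j\le3$. If $p=\eps^2$, then
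\[
\|G_{T/\eps^2}(x)-2\eps P_T(\eps x)\cos x\|_{L^1}\to0\qquad\text{as }\eps\to0,
\]
locally uniformly in $T>0$.
\end{lemma}

\begin{proof}
By \ref{A1} we may assume $t\ge1$. Let $\chi$ be a smooth cut-off to a neighbourhood of $\{\pm1\}$. The symbol $(1-\chi)\ee^{t(\lambda-p)}-\ee^{-t-\xi^2}$ satisfies \eqref{eq:crit} with $r=1$ and a constant that decays exponentially in $t$. Near $\xi=1$ we substitute $\xi=1+k/\sqrt t$. The function $t^{j/2}(\frac{1+\ee^{\im\pi\xi}}2)^j\chi\,\ee^{t(\lambda-p)}$ is then bounded in $H^1(\dd k)$, and it converges there to $(-\im\pi k/2)^j\ee^{-s^2k^2}$ as $t\to\infty$. The point $\xi=-1$ is symmetric. Both claims follow, because the $L^1$-norm of a kernel is bounded by the $H^1$-norm of its symbol and is unchanged by translations and dilations of the symbol.
\end{proof}

We continue $\lambda$ from the positive axis by $\lambda(\zeta)=p-(1-\zeta^s)^2$, with the principal branch. For $0<b\le\phi$ let $\mathcal C_b$ be the contour
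\[
\zeta=k+\im\sigma_b(k),\qquad\sigma_b(k)=\min\bigl\{\phi k,\max\{b,\phi(k-2)\}\bigr\},\qquad k>0 .
\]
We have $\sigma_b(k)\ge bk/3$ for all $k$, and $b/2\le\sigma_b(k)\le b$ on $[\frac12,2]$. On $\mathcal C_b$, and between $\mathcal C_b$ and the real axis, $|\zeta^s-k^s|$ is at most $Cb$ for $k\in[\frac12,2]$ and at most $C\phi|k^s-1|$ otherwise. After decreasing $\phi$ we obtain there
\begin{equation}\label{eq:relambda}
\Re\lambda(\zeta)\le p+Cb^2-\tfrac14(k^s-1)^2 .
\end{equation}
Since $\int_{\mathcal C_b}\ee^{\im x\zeta}\dd\zeta=\im/x$ is purely imaginary, Cauchy's theorem gives
\begin{equation}\label{eq:contour}
S^jG_t(x)=\frac1\pi\Re\int_{\mathcal C_b}\ee^{\im x\zeta}\Bigl(\frac{1+\ee^{\im\pi\zeta}}2\Bigr)^j\bigl(\ee^{t\lambda(\zeta)}-\ee^{t\lambda(0)}\bigr)\dd\zeta\qquad\text{for }x>0 .
\end{equation}

\subsection{Scaling properties}\label{sec:scaling}

Let $p=\eps^2$ and $c>2s$. We fix $\beta\in(0,1)$ and $\eta$ such that
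\begin{equation}\label{eq:beta}
q:=\frac{\beta c}s-1-\beta^2>0,\qquad\eta=\frac{\beta\eps}s .
\end{equation}

\begin{lemma}\label{lem:admeps}
For small $\eps$, $t\le T/\eps^2$ and $0\le j\le3$, the kernel $S^jG_t$ is admissible and
\[
\omega_{S^jG_t}(L)\le C_T\jb t^{-j/2}\bigl(L^{-s}+\eps^s+\ee^{-\eps L/(2s)}\bigr).
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:contour} with $b=\max\{\eps/s,\phi\jb t^{-1/2}\}$. For $\sigma=\Im\zeta$ and $|a|=1$, the kernel $\sigma\Re(a\ee^{\im x\zeta})$ is of type $\sigma$ as soon as $\frac12|1-\ee^{\im\pi\zeta}|\le s\sigma/\eps$. This is clear if $\sigma\ge b$. If $\sigma<b$, then $\sigma=\phi k$ and the left side is at most $\pi\sigma/\phi$, which suffices for small $\eps$. Hence we can take
\[
\dd\nu=\Bigl|\frac{1+\ee^{\im\pi\zeta}}2\Bigr|^j\,\bigl|\ee^{t\lambda(\zeta)}-\ee^{t\lambda(0)}\bigr|\,\frac{|\mathrm d\zeta|}{\pi\sigma}.
\]
Since $\jb tb^2\le C_T$, estimate \eqref{eq:relambda} gives, for some $c_0>0$,
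\begin{equation}\label{eq:split}
|\ee^{t\lambda(\zeta)}-\ee^{t\lambda(0)}|\le C_T\ee^{-c_0t}k^s+\one_{[1/2,2]}(k)\,|\ee^{t\lambda(\zeta)}| ,
\end{equation}
and $|\ee^{t\lambda(\zeta)}|\le C_T\ee^{-c_0t(k-1)^2}$ for $k\in[\frac12,2]$. As $\sigma\ge bk/3$, the first term in \eqref{eq:split} contributes at most $C_T\ee^{-c_0t}b^{-1-s}L^{-s}$ to $\int\ee^{-L\sigma}\dd\nu$. For the second term we use $|1+\ee^{\im\pi\zeta}|\le C(|k-1|+b)$, and its contribution is at most $C_T\ee^{-Lb/2}b^{-1}\jb t^{-(j+1)/2}$. Points with $\sigma<\eta$ satisfy $\sigma=\phi k$ and $k<1/2$, so we may take $B=C_T\ee^{-c_0t}$. The claim follows from the choice of $b$.
\end{proof}

The next statement is the sharp form of Proposition~\ref{prop:contr}.

\begin{proposition}\label{prop:sharp}
There is $T>0$ such that, for all small $\eps$, $\tau=T/\eps^2$ and $L=cT/\eps$,
\[
[G_\tau*u]_{y+L}\le\tfrac14\bigl([u]_y+\|u\|_\infty\bigr).
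\]
\end{proposition}

\begin{proof}
For $T\ge1$ we have $b=\eps/s$ in the preceding proof. The first term in \eqref{eq:split} does not contribute in the limit $\eps\to0$. In the second we put $k=1+\eps K$, so that $\tau\Re\lambda(\zeta)\to T(2-s^2K^2)$. Dominated convergence gives
\[
\limsup_{\eps\to0}\omega_{G_\tau}(L)\le\frac s\pi\,\ee^{-cT/s}\int_\R\ee^{T(2-s^2K^2)}\dd K\le\ee^{-(c/s-2)T}.
\]
By \eqref{eq:far}, the part $G_\tau\one_{\{x>L\}}$ contributes at most $\frac18([u]_y+\|u\|_\infty)$ if $T$ is large and $\eps$ is small.

By Lemma~\ref{lem:L1}, the part $G_\tau\one_{\{x\le L\}}$ equals $\sum_{n\ge0}K_n$ up to $o(1)$ in $L^1$, where
\[
K_n(x)=2\eps P_T(\eps x)\cos(x)\,\one_{\{n\le\eta(L-x)<n+1\}} .
\]
For fixed $n$ we have $\|K_n-D^nK_n\|_{L^1}\le n\|SK_n\|_{L^1}\to0$, and both $K_n$ and $D^nK_n$ vanish for $x>L-n/\eta$. Lemma~\ref{lem:basic} i) and ii) give
\[
[D^nK_n*u]_{y+L}\le\|K_n\|_{L^1}[D^nu]_{y+n/\eta}\le\ee^{-n}\|K_n\|_{L^1}[u]_y .
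\]
Moreover, $\sum_{n>n_0}\|K_n\|_{L^1}\to0$ as $n_0\to\infty$, uniformly in $\eps$. Thus this part contributes at most $[u]_y$ times
\[
\sum_n\ee^{-n}\|K_n\|_{L^1}+o(1)\le2\ee\int_\R P_T(X)\ee^{-\beta(cT-X)/s}\dd X+o(1)=2\ee^{1-qT}+o(1).
\]
This is less than $1/8$ if $T$ is large and $\eps$ is small.
\end{proof}

\section{The Ginzburg-Landau speed}\label{sec:GL}

In this section we assume \eqref{eq:onset} with $a_*>0$. From $1=(1+S)D+S^2$ and $D(u^2)=2\,Du\,Su$ we see that \eqref{eq:mild} can be written as
\begin{equation}\label{eq:duh}
u(t)=G_t*u_0-\int_0^t\Bigl(2a_1(1+S)G_{t-r}*(Du\,Su)+a_1S^2G_{t-r}*u^2+a_2G_{t-r}*u^3\Bigr)\dd r .
\end{equation}
The three terms will be estimated by means of the elementary inequality
\begin{equation}\label{eq:int}
\int_0^t\jb{t-r}^{-j/2}\Bigl(\jb r^{-1/2}+\jb{t-r}^{-1}+\eps\Bigr)\dd r\le C_T\jb t^{(1-j)/2},\qquad j=0,1,\quad t\le T/\eps^2 .
\end{equation}

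\subsection{The amplitude equation}

We need \eqref{eq:GL} for all $s\in(0,2)$ and for data which are merely bounded. For local equations, results of this kind and the resulting global bounds go back to Eckhaus \cite{Ec}, Schneider \cite{Sc}, and Mielke and Schneider \cite{MS}. We need no rate of convergence, so a compactness argument suffices.

\begin{lemma}\label{lem:local}
For every $M$ there are $T_0,M_1>0$ such that, for small $\eps$ and $\|u_0\|_\infty\le M\eps$, the solution exists on $[0,T_0/\eps^2]$ and satisfies there
\[
\|u(t)\|_\infty+\jb t^{1/2}\|Su(t)\|_\infty\le M_1\eps,\qquad\|u(t)-G_t*u_0\|_\infty\le M_1\eps^2\jb t^{1/2}.
\]
If $|u|\le M\eps$ on $[0,T/\eps^2]$, then $\|Su(t)\|_\infty\le C_{M,T}\,\eps\jb t^{-1/2}$ on this interval.
\end{lemma}

\begin{proof}
Let $m(t)=\eps^{-1}\sup_{r\le t}(\|u(r)\|_\infty+\jb r^{1/2}\|Su(r)\|_\infty)$, where $t\le\eps^{-2}$. Apply $S^j$ to the integral in \eqref{eq:duh}, for $j=0,1$. By Lemma~\ref{lem:L1} and \eqref{eq:int}, the result is bounded by $C\eps^2\jb t^{(1-j)/2}(m^2+m^3)$. Hence $m\le CM+C\eps\jb t^{1/2}(m^2+m^3)$, and a continuity argument gives the first two bounds. For the last one we restart the solution at time $\max\{0,t-T_0/\eps^2\}$.
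\end{proof}

For a sequence $\eps\to0$ and functions $g=g^\eps$, we denote by $\Pi_kg$ the local weak-$*$ limit of $\ee^{-\im kX/\eps}g(X/\eps,T/\eps^2)$. We pass to subsequences where necessary. Note that $\Pi_kEg=(-1)^k\Pi_kg$.

\begin{lemma}\label{lem:limit}
Let $\eps\to0$, and let $u=u^\eps$ be solutions with $|u|\le M\eps$ on $[0,T_1/\eps^2]$. Along a subsequence,
\begin{equation}\label{eq:limit}
\eps^{-1}u(X/\eps,T/\eps^2)-2\Re\bigl(A(X,T)\ee^{\im X/\eps}\bigr)\to0
\end{equation}
locally uniformly on $\R\times(0,T_1]$. Here $A$ is the bounded solution of \eqref{eq:GL} with initial value $A_0=\Pi_1(u_0/\eps)$. It satisfies
\begin{equation}\label{eq:kato}
|A(\cdot,T)|\le P_T*|A_0|\qquad\text{and}\qquad|A(\cdot,T)|^2\le\frac1{a_*(1-\ee^{-2T})}.
\end{equation}
\end{lemma}

\begin{proof}
The term with $S^2G_{t-r}$ in \eqref{eq:duh} is $O(\eps^2|\log\eps|)$. By Lemma~\ref{lem:local}, the function
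\[
\mathcal N=\eps^{-3}\bigl(2a_1(1+S)(Du\,Su)+a_2u^3\bigr)
\]
is bounded by $CT^{-1/2}$. We replace $G_t$ by its approximation from Lemma~\ref{lem:L1}; times $T'$ close to $0$ or to $T$ contribute arbitrarily little. Weak-$*$ convergence is uniform on compact families of test functions in $L^1$. Hence \eqref{eq:limit} holds with the bounded continuous function
\[
A(T)=P_T*A_0-\int_0^TP_{T-T'}*\Pi_1\mathcal N(T')\dd T' .
\]
It remains to identify $\Pi_1\mathcal N$. Let $B_k=\Pi_k(Su/\eps^2)$ for $k=0,2$. Since \eqref{eq:limit} also holds with $Du$ in place of $u$, we have
\[
\Pi_1\mathcal N=2a_1(AB_0+\bar AB_2)+3a_2|A|^2A .
\]
To compute $B_k$ we use
\[
Su(t+1)=G_1*Su(t)-a_1\int_0^1G_r*S(u^2)(t+1-r)\dd r+O(\eps^3).
\]
Convolution with a fixed integrable kernel multiplies $\Pi_k$ by the value of its symbol at $k$. With $\lambda_k=-(1-k^s)^2$ we therefore get $B_k=\ee^{\lambda_k}B_k-a_1\lambda_k^{-1}(\ee^{\lambda_k}-1)\Pi_k(u^2/\eps^2)$. Thus
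\[
B_0=-2a_1|A|^2,\qquad B_2=-\frac{a_1A^2}{(2^s-1)^2},\qquad\Pi_1\mathcal N=a_*|A|^2A .
\]
Finally, $|A|$ is a bounded subsolution of $\partial_Tw=s^2\partial_X^2w+w-a_*w^3$. The comparison principle gives \eqref{eq:kato}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GL}}

\paragraph*{The global bound.}
Take $T_0$ and $M_1$ from Lemma~\ref{lem:local}, and let $M_2>\max\{M_1,2(a_*(1-\ee^{-2T_0}))^{-1/2}\}$. Suppose that along a sequence $\eps\to0$ there is a first time $t_\eps$ with $\|u(t_\eps)\|_\infty=M_2\eps$. Then $t_\eps>T_0/\eps^2$. We apply Lemma~\ref{lem:limit} on $[t_\eps-T_0/\eps^2,t_\eps]$, with the origin at a point where $|u(t_\eps)|\ge(M_2-\eps)\eps$. This gives $2|A(0,T_0)|\ge M_2$, which contradicts \eqref{eq:kato}. Hence $|u|\le M_2\eps$ for all time if $\eps$ is small.

\paragraph*{The induction.}
Take $\beta$, $\eta$, $T$, $\tau$ and $L$ from Section~\ref{sec:scaling}, and put $y_j=X_0/\eps+jL$. Below we fix $C_1\ge1$ and $\delta\in(0,1)$, depending only on $T$, $\beta$ and the equation. We claim that, for large $X_0$ and small $\eps$,
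\begin{equation}\label{eq:ind}
[u(j\tau)]_{y_j}\le\delta\eps\qquad\text{and}\qquad\sup_{(j-1)\tau\le t\le j\tau}[u(t)]_{y_j}\le2C_1\delta\eps
\end{equation}
for all $j\ge1$. Together with the global bound, this implies \eqref{eq:GLspeed}. The first inequality is trivial for $j=0$.

If the claim is false, there are sequences $\eps\to0$ and $X_0\to\infty$, solutions $u$, and indices $J\ge0$ such that \eqref{eq:ind} fails for the first time at $j=J+1$. We derive a contradiction in two steps.

\paragraph*{Smallness near the edge.}
We show that for every fixed $Q>0$
\begin{equation}\label{eq:vanish}
\sup_{J\tau\le t\le(J+1)\tau}|u(t)|_{y_J-Q/\eps}=o(\eps).
\end{equation}
Take points $x_\eps\ge y_J-Q/\eps$ and times $t_\eps\in[J\tau,(J+1)\tau]$.

Suppose first that $J\to\infty$. Fix $i\ge1$ and apply Lemma~\ref{lem:limit} from time $(J-i)\tau$, with the origin at $x_\eps$. By Lemma~\ref{lem:basic} ii) we have $|D^nu((J-i)\tau)|\le\ee^{-n}\delta\eps$ for $x\ge y_{J-i}+n/\eta$. Since $\Pi_1D^n=\Pi_1$ and $|A_0|\le M_2$, it follows that
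\[
|A_0(X)|\le C\ee^{-\beta(X+icT-Q)/s}\qquad\text{for all }X\in\R,
\]
with $C$ independent of $i$. By \eqref{eq:kato} and \eqref{eq:beta}, we get $|A(0,T')|\le C_{Q,T}\,\ee^{-iqT}$ for $T'\in[iT,(i+1)T]$. As $i$ is arbitrary, $u(x_\eps,t_\eps)=o(\eps)$.

Suppose next that $J$ is bounded. We apply Lemma~\ref{lem:limit} from time $0$. Since $\eps x_\eps\ge X_0-Q\to\infty$, we have $A_0=0$ and hence $A=0$. This settles the case $\liminf\eps^2t_\eps>0$. If $\eps^2t_\eps\to0$, then $u(t_\eps)-G_{t_\eps}*u_0=o(\eps)$ by Lemma~\ref{lem:local}, and $G_{t_\eps}*u_0(x_\eps)=o(\eps)$ by \eqref{eq:conv} and Lemma~\ref{lem:admeps}. This proves \eqref{eq:vanish}.

\paragraph*{Closing the induction.}
We let $Q=Q_\eps\to\infty$ so slowly that \eqref{eq:vanish} remains true. We measure time from $J\tau$ and put $y'=y_{J+1}$. By \eqref{eq:conv} and Lemmas~\ref{lem:L1} and~\ref{lem:admeps},
\begin{equation}\label{eq:key}
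[S^jG_t*F]_{y'}\le C_T\jb t^{-j/2}\bigl([F]_{y'}+|F|_{y'-Q/\eps}+o(1)\|F\|_\infty\bigr),\qquad t\le\tau .
\end{equation}
For $v$ defined on $[y',\infty)\times[0,\tau]$ let
\[
\mathfrak m(v)=\eps^{-1}\sup_{t\le\tau}\bigl([v(t)]_{y'}+\jb t^{1/2}[Sv(t)]_{y'}\bigr).
\]
Let $\mathcal Tv$ be the right side of \eqref{eq:duh}, in which the three products are replaced by $Dv\,Sv$, $v^2$ and $v^3$ on $\{x\ge y'\}$.

By \eqref{eq:key}, the linear term satisfies $\mathfrak m(G_t*u(0))\le C_1\delta+o(1)$. This defines $C_1$. On $\{x<y'\}$ the three products are $O(\eps^2\jb r^{-1/2})$, $O(\eps^2)$ and $O(\eps^3)$, by the global bound and Lemma~\ref{lem:local}. On $[y'-Q/\eps,y')$ the same holds with $o$ in place of $O$, by \eqref{eq:vanish}. On $\{x\ge y'\}$ we use the product estimate of Lemma~\ref{lem:comp}. With \eqref{eq:key} and \eqref{eq:int} we obtain
\[
\mathfrak m\bigl(\mathcal Tv-G_t*u(0)\bigr)\le C_T\bigl(\mathfrak m(v)^2+\mathfrak m(v)^3\bigr)+o(1).
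\]
We fix $\delta$ so small that the first term on the right is at most $\delta/4$ for $\mathfrak m(v)\le2C_1\delta$. Then $\mathcal T$ preserves this bound for small $\eps$. As in the proof of Theorem~\ref{thm:abstract}, the iterates $\mathcal T^n0$ converge uniformly to $u$, so $\mathfrak m(u)\le2C_1\delta$.

Finally we split $u(0)$ at $y_J-Q/\eps$. We apply Proposition~\ref{prop:sharp} to the right part and \eqref{eq:key} to the left part. This gives $[G_\tau*u(0)]_{y'}\le(\delta/4+o(1))\eps$, and hence $[u(\tau)]_{y'}\le(\delta/2+o(1))\eps$. So \eqref{eq:ind} holds for $j=J+1$, which is the desired contradiction.

\paragraph*{Optimality.}
For $u_0=M\eps\cos(x)\one_{[-1,0)}(\eps x)$ we have $A_0=\frac M2\one_{[-1,0)}$. Then $A$ is a positive solution of a Fisher-KPP equation, and $A(c'T,T)\to a_*^{-1/2}$ for $|c'|<2s$ by \cite{AW}. On the other hand, \eqref{eq:GLspeed} and Lemma~\ref{lem:limit} imply $|A(X,T)|\le C(1+X-cT)^{-s}$ for $X\ge cT$. This is impossible if $c<2s$.\qed

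\section{Acceleration}\label{sec:acc}

The tail of the solution takes the value $-h$ at a distance $R\approx h^{-1/s}$. A small change of $f$ near $-h$ therefore acts as a source near $x=R$. In the Gevrey class $\gamma$, this source can be made sharp enough to excite the unstable modes while it has size $\exp(-R^\mu)$, for any $\mu>(1+s)/\gamma$. It then creates a pattern at $x\approx R$ after a time of order $R^\mu$. We carry this out on a sequence of scales.

In this section $p\in(0,1)$ is fixed. For small $b$ we have $\Re\lambda\le(p-1)/2$ on the initial ray of $\mathcal C_b$, and $\Im\zeta\ge b$ on the rest of the contour. Thus \eqref{eq:contour} gives $|G_t(x)|\le C(\ee^{-c_0t}x^{-1-s}+\ee^{Ct-bx})$ for $x\ge1$, with some $c_0>0$. Hence there is $c_1>0$ with
\begin{equation}\label{eq:tail}
|G_t(x)|\le C\ee^{-c_0t}|x|^{-1-s}\qquad\text{for }|x|\ge1+c_1t .
\end{equation}
The same formula shows that $\partial_xG_t$ and $\partial_tG_t$ are $O(x^{-1-s})$ for $x\ge1$ and bounded $t$. Since $\lambda(\zeta)-\lambda(0)=2\zeta^s-\zeta^{2s}$, it also gives
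\begin{equation}\label{eq:sign}
\lim_{x\to\infty}x^{1+s}G_1(x)=-\frac2\pi\,\Gamma(1+s)\sin\Bigl(\frac{\pi s}2\Bigr)\ee^{p-1}<0 .
\end{equation}

We consider smooth non-linearities $F$ with
\begin{equation}\label{eq:class}
|F(u)|\le B\min\{u^2,|u|\}\qquad\text{and}\qquad|F(u)+2u|\le B .
\end{equation}
We have $\|\ee^{-2t}G_t\|_{L^1}\le C\ee^{-t}$. Hence there is $M=M(B)$ which bounds every solution with $\|u_0\|_\infty\le1$ and non-linearity $F+g$, where $|g|\le1$. We write $\|g\|_{(\gamma)}=\sup_n\|g^{(n)}\|_\infty/n!^\gamma$.

\begin{proposition}\label{prop:seed}
Let $\gamma$ and $\kappa$ be as in Theorem~\ref{thm:acc}. There is $\delta>0$, depending only on $s$, $p$ and $B$, with the following property. Let $F$ satisfy \eqref{eq:class} and vanish on $[-h_1,2h_0]$, where $h_0,h_1\in(0,1)$, and let $u_0=h_0\one_{(-\infty,0)}$. Then for large $R$ there are $g_R\in C_c^\infty((-h_1,0))$ and points $(x_*,t_*)$ with $x_*\ge t_*^\kappa$, such that the solution $\tilde u$ with non-linearity $F+g_R$ satisfies $|\tilde u(x_*,t_*)|\ge\delta/4$. Moreover, $\|g_R\|_{(\gamma)}\to0$ and $t_*\to\infty$ as $R\to\infty$.
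\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Let $F_0=(1-\chi(u/\rho))f(u)$, where $\chi$ is a cut-off of Gevrey class $\gamma$ which is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. Let $h_0=\rho/4$. We define $F_j=F_{j-1}+g_j$ inductively by Proposition~\ref{prop:seed}, with $g_j$ supported in $(-\rho,0)$, with $\|g_j\|_{(\gamma)}\le2^{-j}$, and with a point $(x_j,t_j)$ such that $t_j\ge j$. Each $F_j$ vanishes on some interval $[-h_1,2h_0]$. All $F_j$ satisfy \eqref{eq:class} with one constant $B$, which is independent of $\rho$, and they have a common Lipschitz constant on $[-M,M]$.

By Gronwall's inequality we can take $g_j$ so small that the solution changes by less than $2^{-j}\delta/8$ at the points $(x_i,t_i)$ with $i<j$. The limit $F_0+\sum_jg_j$ has the required properties, and the corresponding solution satisfies $|u(x_j,t_j)|\ge\delta/8$ for all $j$.
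\end{proof}

The rest of this section is the proof of Proposition~\ref{prop:seed}. All limits refer to $R\to\infty$.

\subsection{Constructing the perturbation}

Let $u$ be the solution with non-linearity $F$. We apply Theorem~\ref{thm:abstract} to $u$ on the right. On the left we apply it to $u-h_0\ee^{(p-1)t}$, whose non-linearity $F(h_0\ee^{(p-1)t}+\cdot\,)$ vanishes near $0$ uniformly in $t$. It follows that $F(u)$ is supported in $\{|x|\le C\jb t\}$. By \eqref{eq:tail} and \eqref{eq:sign},
\begin{equation}\label{eq:utail}
|u(x,t)|\le C\Bigl(\ee^{-c_0t}+\frac{\jb t}x\Bigr)x^{-s}\quad\text{for }x\ge C\jb t,\qquad\lim_{x\to\infty}x^su(x,1)=-m<0 .
\end{equation}
Moreover, $u$ is Lipschitz continuous in $(x,t)$ for bounded $t$ and large $x$.

Choose $\mu$ with $(1+s)/\gamma<\mu<1/\kappa$. Then choose $\mu'\in(0,\mu)$ and $\gamma'\in(1,\gamma)$ such that
\begin{equation}\label{eq:exponents}
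1+s-\mu'<\mu(\gamma-\gamma').
\end{equation}
We put
\[
\tau=R^\mu,\qquad\Omega=[R,\infty)\times[0,\tau],\qquad\bar h=\tfrac m4(2R)^{-s},\qquad w=\bar h/\lceil R^{1-\mu'}\rceil .
\]
By \eqref{eq:utail}, the set $\Omega\cap\{u\le-\bar h\}$ lies in $[R,CR]\times[0,T_1]$, with $T_1$ independent of $R$, and $u(2R,1)\le-2\bar h$. For $h\in[\bar h,2\bar h]$ let $X(h)\in[2R,CR]$ be the largest $x$-coordinate in $\Omega\cap\{u\le-h\}$. This function is non-increasing. By the pigeonhole principle there is $h\in[\bar h,2\bar h-w]$ with $X(h)-X(h+w)\le CR^{\mu'}$. We put $R_*=X(h)$.

Let $g(u)=\psi(-(u+h)/w)$, where $\psi$ is a fixed cut-off of Gevrey class $\gamma'$ with values in $[0,1]$, which is supported in $[0,3]$ and equals $1$ on $[\frac12,2]$. By \eqref{eq:exponents},
\begin{equation}\label{eq:gev}
\|g\|_{(\gamma)}\le C\sup_n(C/w)^nn!^{\gamma'-\gamma}\le C\exp\bigl(Cw^{-1/(\gamma-\gamma')}\bigr)=\ee^{o(\tau)}.
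\end{equation}
The source $\Phi=g(u)\one_\Omega$ has values in $[0,1]$ and is supported in $[R,R_*]\times[0,T_1]$. At a point which realizes $X(h+w)$ we have $u=-h-w$. Hence $\Phi=1$ on an adjacent square of side $w/C$, and
\begin{equation}\label{eq:mass}
\iint_{x\ge R_*-CR^{\mu'}}\Phi\dd x\dd t\ge w^2/C .
\end{equation}
We shall take for $g_R$ a suitable multiple of $g$.

\subsection{Linear growth}

Let $v(t)=\int_0^tG_{t-r}*\Phi(r)\dd r$, so that $|v|\le C\ee^{pt}$. A non-negative source with a sharp edge cannot avoid the unstable modes.

\begin{lemma}\label{lem:growth}
For every $\vartheta\in(0,1)$ and all large $R$ we have $\sup_{|x-R_*|\le\vartheta\tau}|v(x,\tau)|\ge\ee^{(p-\vartheta)\tau}$.
\end{lemma}

\begin{proof}
We translate $R_*$ to the origin and put
\[
Z(\zeta)=\iint\ee^{-\im\zeta x-t\lambda(\zeta)}\Phi(x,t)\dd x\dd t .
\]
On the half-disc $\{|\zeta|<2,\ \Im\zeta>0\}$ this function is holomorphic and bounded by $CR$. Fix $r_0\in(0,1)$ with $T_1|\Im\lambda(\im r_0)|\le1$. Then $\Phi\ge0$ and \eqref{eq:mass} give $\Re Z(\im r_0)\ge\ee^{-o(\tau)}$. Let $b>0$ be small and $I=\{k+\im b:|k-1|\le b\}$. The two-constants theorem \cite{Ra} gives $|Z(\im r_0)|\le(\sup_I|Z|)^{\omega}(CR)^{1-\omega}$, where $\omega\in(0,1)$ depends only on $r_0$ and $b$. Hence
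\begin{equation}\label{eq:lower}
\sup_I|Z|\ge\ee^{-o(\tau)} .
\end{equation}

Suppose that the claim fails along a sequence $R\to\infty$. For $\zeta>0$ we have
\begin{equation}\label{eq:Jpm}
\ee^{\tau\lambda(\zeta)}Z(\zeta)=\Bigl(\int_{-\infty}^{\vartheta\tau}+\int_{\vartheta\tau}^\infty\Bigr)\ee^{-\im\zeta x}v(x,\tau)\dd x=:J_-(\zeta)+J_+(\zeta).
\end{equation}
The function $J_-$ is holomorphic in the upper half-plane. Splitting the integral at $-\vartheta\tau$, we get
\[
|J_-|\le C_b\bigl(\ee^{(p-b\vartheta)\tau}+\ee^{(p-\vartheta+b\vartheta)\tau}\bigr)\qquad\text{on }I.
\]
For $x>0$ we have $v(x,\tau)=\frac1{2\pi}\int_{\mathcal C}\ee^{\im x\xi}\hat v(\xi)\dd\xi$. Here $\mathcal C$ is the union of $\mathcal C_{2b}$ and its mirror image in the imaginary axis, $\hat v=\ee^{\tau\lambda}Z$ on $\mathcal C_{2b}$, and $\hat v(-\bar\xi)=\overline{\hat v(\xi)}$. For $\Im\zeta<0$ this gives
\[
J_+(\zeta)=\frac\im{2\pi}\int_{\mathcal C}\frac{\ee^{\im(\xi-\zeta)\vartheta\tau}}{\xi-\zeta}\,\hat v(\xi)\dd\xi .
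\]
This formula continues $J_+$ to the region below $\mathcal C$, and \eqref{eq:Jpm} persists on $I$. On $\mathcal C_{2b}$ we have $|\hat v|\le CR\max_{t\le T_1}\ee^{(\tau-t)\Re\lambda}$. On the initial ray $\Re\lambda<0$. On the rest of the contour $\Im\xi\ge2b$, and \eqref{eq:relambda} applies. Therefore
\[
|J_+|\le C_bR\bigl(\ee^{b\vartheta\tau}+\ee^{(p+Cb^2-b\vartheta)\tau}\bigr)\qquad\text{on }I .
\]
Finally, $\Re\lambda\ge p-Cb^2$ on $I$. If $b$ is small compared with $\vartheta$ and $p$, it follows that $\sup_I|Z|$ is exponentially small in $\tau$. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Non-linear growth}

We use a bootstrap argument from linear to non-linear instability in the spirit of \cite{GS}, localized in space. Let $\sigma>0$ be a small constant, independent of $R$, which we fix below. Let $(x_*,t_*)$ maximize
\[
\ee^{-\frac34pt-\sigma|x-R_*|}\,|v(x,t)|\qquad\text{on }\R\times[0,\tau].
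\]
By Lemma~\ref{lem:growth} the maximum is at least $\ee^{(p/4-o(1))\tau}$. Since $|v|\le C\ee^{pt}$, this forces
\[
t_*=(1-o(1))\tau,\qquad|x_*-R_*|=o(\tau),\qquad|v(x_*,t_*)|=\ee^{(p+o(1))\tau}.
\]
In particular $x_*\ge R\ge t_*^\kappa$. We put $a=\delta/|v(x_*,t_*)|$ and $g_R=ag$. Then $\|g_R\|_{(\gamma)}\to0$ by \eqref{eq:gev}. For $t\le t_*$ we have
\[
|av(x,t)|\le\Theta(x,t):=\delta\,\ee^{\frac34p(t-t_*)+\sigma|x-x_*|},
\]
with equality at $(x_*,t_*)$.

The set $\Omega_*=\{0\le t\le t_*,\ \Theta\le M\}$ is compact, and for large $R$ it lies in $\{x\ge3R/2\}$. We claim that on this set
\begin{equation}\label{eq:tilde}
\tilde u(t)=av(t)+\int_0^tG_r*F(\tilde u(t-r))\dd r+o(1).
\end{equation}
Indeed, by \eqref{eq:tail} the contributions of $u_0$ and of $ag(u)\one_{\{x<R\}}$ are $O(R^{-s})$. Gronwall's inequality gives $\|\tilde u(t)-u(t)\|_\infty\le Ca\ee^{C_2t}$. Hence the contribution of $a(g(\tilde u)-g(u))$ is at most
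\[
Ca\ee^{p\tau}\int_0^\tau\ee^{-pt}\min\{1,Cw^{-1}a\ee^{C_2t}\}\dd t .
\]
Since $a=\ee^{-(p+o(1))\tau}$, splitting the integral at $t=p\tau/(2C_2)$ shows that this is exponentially small in $\tau$.

Let $\varrho=\frac14\min\{h_0,h_1,\delta\}$. With constants $\delta_1$ and $N\ge2$ to be chosen, we show that
\begin{equation}\label{eq:boot}
|\tilde u|\le\Psi+\varrho\quad\text{on }\R\times[0,t_*],\qquad\Psi:=2\Theta+(\Theta/\delta_1)^N .
\end{equation}
This is trivial outside $\Omega_*$ and at $t=0$. Assume that it holds up to time $t$. Wherever $F(\tilde u)\neq0$ we have $|\tilde u|\ge4\varrho$, and hence $|\tilde u|\le2\Psi$. By \eqref{eq:class},
\[
|F(\tilde u)|\le4B\min\{\Psi^2,\Psi\}\le64B\bigl(\Theta^2+(\Theta/\delta_1)^N\bigr).
\]
We split the convolution in \eqref{eq:tilde} at $|z|=L+c_1r$. By \eqref{eq:tail} the outer part is at most $CBML^{-s}$, and we fix $L\ge1$ so that this is at most $\varrho/4$. Now we fix $\sigma=\min\{1/(NL),p/(8c_1)\}$. In the inner part we then have
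\[
\Theta(x-z,t-r)^n\le\ee^{1-\frac58npr}\,\Theta(x,t)^n\qquad\text{for }2\le n\le N .
\]
Since $\|G_r\|_{L^1}\le C\ee^{pr}$ and $\frac58n-1\ge\frac n8$, the inner part is bounded by
\[
C_*\bigl(\Theta^2+N^{-1}(\Theta/\delta_1)^N\bigr),
\]
where $C_*\ge1$ depends only on $s$, $p$ and $B$. We choose
\[
\delta_1=\frac1{2C_*},\qquad N=\lceil4C_*\rceil,\qquad\delta=\frac{\delta_1^2}4 .
\]
Then $C_*\Theta^2\le\frac12\Theta$ if $\Theta\le\delta_1$, and $C_*\Theta^2\le\frac14(\Theta/\delta_1)^N$ otherwise. For large $R$ we conclude that at time $t$
\[
|\tilde u-av|\le\tfrac12\Theta+\tfrac12(\Theta/\delta_1)^N+\tfrac12\varrho\qquad\text{on }\Omega_* .
\]
This strictly improves \eqref{eq:boot} on the compact set $\Omega_*$. By continuity, both estimates hold up to time $t_*$. At the point $(x_*,t_*)$ we obtain
\[
|\tilde u(x_*,t_*)|\ge\delta-\frac\delta2-\frac\delta8-\frac\delta8=\frac\delta4 ,
\]
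which completes the proof of Proposition~\ref{prop:seed}.\qed

\end{document}
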